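\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{ques}[thm]{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title{Links of isolated singularities with prescribed Betti numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The link $L(x\in X)$ of a normal, isolated complex singularity of dimension $n$ is a closed, connected, oriented manifold of dimension $2n-1$. By Poincar\'e duality its Betti numbers are determined by $b_1,\dots,b_{n-1}$. If $X$ is a cone over a smooth projective variety, then these are the dimensions of the primitive cohomology groups of that variety, and Hodge theory restricts them. For instance, $b_i$ is then even for every odd $i<n$.

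Kapovich and Koll\'ar \cite{KK} proved that every finitely presented group is the fundamental group of a link, so in this respect general links are very unlike links of cones. Koll\'ar \cite{Kol} points out that their cohomology still appears to resemble that of cones, and that the simply connected case is not understood. He asks the following \cite[Sec.~9]{Kol}.

\begin{ques}\label{main.ques}
Can the Betti numbers of a link be prescribed at will?
\end{ques}

Two earlier constructions bear on this. Schreieder \cite{Sch} prescribes the Betti numbers of projective manifolds outside the middle degree, provided that the even ones grow fast enough. The cones over his examples are subject to the parity condition above. Koll\'ar \cite{Kol} realizes every connected finite complex as the dual complex of a resolution. This makes it possible to force Betti numbers of the link to be large, but it gives no upper bounds. In both cases the building blocks are projective varieties, whose algebraic cycles contribute unwanted cohomology in even degrees.

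We show that a single class of degree 2 is all that has to be conceded.

\begin{thm}\label{main.1}
Let $n\geq 4$ and let $b_1,\dots,b_{n-2}$ be nonnegative integers with $b_2\geq 1$. Then there is a normal, isolated singularity of dimension $n$ whose link $L$ has the following properties.
\begin{enumerate}
\item $b_i(L)=b_i$ for $1\leq i\leq n-2$.
\item $\pi_1(L)$ is free. In particular, $L$ is simply connected if $b_1=0$.
\end{enumerate}
\end{thm}

If we give up control of the fundamental group, then the last Betti number can also be prescribed, as long as it is not too small.

\begin{thm}\label{main.2}
For every $n\geq 3$ there is a constant $c_n$ with the following property. Any nonnegative integers $b_1,\dots,b_{n-1}$ such that
$$
b_2\geq 1\quad\mbox{and}\quad b_{n-1}\geq c_n\,(b_3+\cdots+b_{n-2})
$$
are the Betti numbers of the link of a normal, isolated singularity of dimension $n$.
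\end{thm}

The second condition is empty for $n\leq 4$. In every dimension it follows that the Betti numbers of links satisfy no congruences beyond those implied by duality.

The main step is the construction of links that carry no cohomology at all coming from algebraic cycles, in degrees below $n-1$. We write $O(k,\Z)$ for the group of signed permutation matrices of size $k$ and $SO(k,\Z)$ for the subgroup of determinant 1.

\begin{thm}\label{main.3}
Let $n\geq 3$, $k\geq 1$ and let $G\subset O(k,\Z)$ be a subgroup. Then there is a normal, isolated singularity of dimension $n$ whose link $L$ satisfies
$$
H^i(L,\Q)\cong \bigl(\textstyle{\bigwedge^i}\Q^k\bigr)^G\quad\mbox{for } i\leq n-2.
$$
For $G=SO(k,\Z)$ this is the cohomology of the sphere $S^k$.
\end{thm}

These singularities come from the compactified Jacobian of a rational curve with a tacnode of high order. That variety has, in low degrees, the rational cohomology of $S^1\times \C\mathbb P^{\infty}$, and passing to a cone removes the second factor. We then join several singularities along a compact curve and contract the curve. This adds up the Betti numbers, and the curve is responsible for the condition $b_2\geq 1$. Finally, the unwanted part of the fundamental group is killed by inserting a quotient singularity by a finite simple group.

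The answer to Question \ref{main.ques} given here is not complete. Apart from the examples of Theorem \ref{main.3}, we do not treat $b_2=0$, and for $n\geq 5$ we do not treat small values of $b_{n-1}$.

\subsection*{Content of the Sections}{\ }

Section \ref{sec.pairs} reduces the problem to singularities that are smooth outside a subset of large codimension. The compactified Jacobians are studied in Section \ref{sec.jac}, and Theorem \ref{main.3} is deduced in Section \ref{sec.quot}. The gluing construction is in Section \ref{sec.glue}. Theorems \ref{main.1} and \ref{main.2} are proved in Section \ref{sec.proofs}, and Section \ref{sec.open} lists what remains open.

\section{Links of pairs}\label{sec.pairs}

\begin{defn}
A {\it pair} $(Y,B)$ consists of a normal complex analytic germ $(y\in Y)$ and a closed analytic subgerm $y\in B\subsetneq Y$ such that $Y\setminus B$ is smooth. Its {\it link} is
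$$
L(Y,B):=L(y\in Y)\setminus B.
$$
It is connected, and it is homotopy equivalent to $U\setminus B$ for every small conical neighborhood $U$ of $y$. In particular, its cohomology is the stalk at $y$ of $Rj_*\Q$, where $j:Y\setminus B\to Y$ is the inclusion.
\end{defn}

We often use that removing an analytic subset of codimension $\geq c\geq 2$ from a complex manifold changes neither $\pi_1$ nor $H^i$ for $i\leq 2c-2$.

\begin{say}[The local Lefschetz theorem]\label{lef.say}
Let $(Y,B)$ be a pair of dimension $d$, embedded in $(0\in\C^r)$. Let $\Lambda\subset \C^r$ be a linear subspace of codimension $e$ and $\Lambda_{\delta}$ its $\delta$-neighborhood. If the link is taken in a sphere of radius $\epsilon$ and $0<\delta\ll\epsilon\ll 1$, then the inclusion
$$
L(Y,B)\cap\Lambda_{\delta}\subset L(Y,B)
$$
is $(d-e-1)$-connected; see \cite{HL} or \cite[Sec.~II.1.3]{GM}.
\end{say}

\begin{lem}\label{cut.lem}
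Let $(Y,B)$ be a pair such that $B$ has codimension $\geq n\geq 3$. Then there is a normal, isolated singularity of dimension $n$ whose link $L$ satisfies
$$
\pi_1(L)\cong\pi_1\bigl(L(Y,B)\bigr)\quad\mbox{and}\quad
H^i(L,\Q)\cong H^i\bigl(L(Y,B),\Q\bigr)\ \mbox{ for } i\leq n-2.
$$
\end{lem}

Proof. Take a general $\Lambda$ of codimension $\dim Y-n$. Near the origin it meets $B$ only at the origin, and it is transversal to $Y\setminus B$. Thus $Y\cap \Lambda$ is an isolated singularity of dimension $n$, and its link $L$ is a deformation retract of $L(Y,B)\cap\Lambda_{\delta}$. By (\ref{lef.say}) the map $L\to L(Y,B)$ is $(n-1)$-connected. In particular $L$ is connected, so it is also the link of the normalization of $Y\cap\Lambda$. \qed

\section{Compactified Jacobians of tacnodal curves}\label{sec.jac}

\begin{say}[The family]\label{family.say}
Fix $g\geq 2$ and let $A\cong\C^{2g+1}$ be the space of monic polynomials $p(x)$ of degree $2g+1$. Completing the curves $\bigl(z^2=p(x)\bigr)$ by one smooth point $\infty$ gives a flat family of integral curves of arithmetic genus $g$ with planar singularities. Let
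$$
f:\cJ\to A
$$
be the relative compactified Jacobian that parametrizes torsion free sheaves of rank 1 and degree $g-1$. The morphism $f$ is projective and its fibers are integral of dimension $g$ \cite{AIK, AK}.

The tangent space of $A$ at $p$ surjects onto $\C[x]/(p,p')$, so the family induces a versal deformation of the singularities of every fiber. For such families the total space $\cJ$ is smooth \cite[Sec.~B]{FGS}. The hyperelliptic involution $z\mapsto -z$ induces an involution $\iota$ of $\cJ$ over $A$.

For small $s\in \C$ set
$$
p_s(x):=(x+1)\textstyle{\prod_{l=1}^{2g}}(x-ls)\quad\mbox{and}\quad J_s:=f^{-1}(p_s).
$$
If $s\neq 0$ then $J_s$ is the Jacobian of a smooth curve. Choose a small ball $p_0\in U\subset A$ such that the inclusion of $J_0$ into $\cJ_U:=f^{-1}(U)$ is a homotopy equivalence.

Let $\Theta\subset\cJ$ be the closure of the union of the theta divisors of the smooth fibers. It is an $\iota$-invariant Cartier divisor. Its cohomology class is denoted by $\theta$.
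\end{say}

The stratification used in the next proof is well known; compare \cite[Sec.~6]{GKM} and \cite[Sec.~2.2]{dCHM}.

\begin{lem}\label{jac.lem}
With the above notation, the following hold.
\begin{enumerate}
\item $\pi_1(\cJ_U)\cong\Z$, and $\pi_1(J_s)\to\pi_1(\cJ_U)$ is onto for small $s\neq 0$.
\item Let $\alpha$ span $H^1(\cJ_U,\Q)$. Then the classes $\theta^j$ for $0\leq j\leq g$ and $\alpha\theta^j$ for $0\leq j\leq g-1$ form a basis of $H^*(\cJ_U,\Q)$.
\item $\cO(\Theta)$ is $f$-ample over a Zariski neighborhood of $p_0$.
\end{enumerate}
\end{lem}

Proof. For $0\leq j\leq g$ let $C_j$ be the completion of $\bigl(z^2=x^{2j}(x+1)\bigr)$. Then $C_g$ is the curve corresponding to $p_0$, and there are partial normalizations $\nu_j:C_j\to C_g$.

Let $\cF$ be a torsion free sheaf of rank 1 on $C_g$. Its stalk at the singular point is free of rank 2 over $\C[x]_{(x)}$, and $z$ acts by a traceless matrix $\Phi$ with $\Phi^2=p_0$. Write $\Phi=x^e\Phi'$ where $\Phi'$ is nonzero modulo $x$. Then $e\leq g$. The reduction of $\Phi'$ modulo $x$ is not a scalar, so it has a cyclic vector. Hence the stalk is generated by one element over $\C[x]_{(x)}[z/x^e]$, and $\cF$ is the push-forward of a line bundle on $C_{g-e}$. Both $e$ and this line bundle are determined by $\cF$.

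The pull-back maps $\nu_j^*:\Pic^0(C_g)\to\Pic^0(C_j)$ are onto. Therefore $\Pic^0(C_g)$ has exactly $g+1$ orbits $S_0,\dots,S_g$ on $J_0$, and $S_j\cong\Pic^0(C_j)$. Thus $S_0$ is a point and
$$
S_j\cong\C^*\times\C^{j-1}\quad\mbox{for } j\geq 1.
$$
Since $\dim S_j=j$, the unions $S_0\cup\dots\cup S_j$ are closed. For $j\geq 1$ the Borel--Moore homology of $S_j$ is $\Z$ in degrees $2j-1$ and $2j$, and zero otherwise. This shows that
$$
H_1(J_0,\Z)\cong\Z\quad\mbox{and}\quad b_i(J_0)\leq 1\ \mbox{ for } 0\leq i\leq 2g.
\eqno{(\ref{jac.lem}.4)}
$$

Let $U^0\subset U$ be the complement of the discriminant. The fundamental group of $f^{-1}(U^0)$ is generated by $\pi_1(J_s)$ and by loops in the section $\cO((g-1)\infty)$. It surjects onto $\pi_1(\cJ_U)$ because $\cJ_U$ is smooth. The section extends over the ball $U$, so $\pi_1(J_s)\to\pi_1(\cJ_U)$ is onto. Hence $\pi_1(\cJ_U)$ is abelian, and (1) follows from (\ref{jac.lem}.4).

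By (1), $\alpha$ restricts to a nonzero class on $J_s$. By the hard Lefschetz theorem, so do all the classes listed in (2). There is one of them in each degree $0,\dots,2g$, so (\ref{jac.lem}.4) implies (2).

The class of an $f$-ample divisor in $H^2(\cJ_U,\Q)$ is a multiple of $\theta$, and restriction to $J_s$ shows that the coefficient is positive. Ampleness is a numerical condition, so $\cO(\Theta)$ is ample on $J_0$. This proves (3). \qed

\begin{say}[The cone]\label{cone.say}
Let $A'\subset A$ be an affine neighborhood of $p_0$ over which $\Theta$ is ample; we may assume that $U\subset A'$. Set
$$
Y_g:=\Spec\textstyle{\bigoplus_{m\geq 0}}H^0\bigl(f^{-1}(A'),\cO(m\Theta)\bigr).
$$
This normal variety is obtained from the total space of $\cO(-\Theta)$ by contracting the zero section along $f$. Let $B_g\cong A'$ be the image of the zero section. It has codimension $g+1$, and its complement $P$ is the $\C^*$-bundle associated to $\cO(-\Theta)$. Thus we get a pair $(Y_g,B_g)$ at the point $p_0\in B_g$. Its link is homotopy equivalent to $P_U$, the part of $P$ lying over $\cJ_U$.

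We lift $\iota$ to $\cO(\Theta)$ so that the canonical section is invariant. This gives an involution of $Y_g$, again denoted by $\iota$.
\end{say}

\begin{prop}\label{cone.prop}
We have $\pi_1(P_U)\cong\Z$, and $\iota$ acts on it by $-1$. Furthermore, $H^i(P_U,\Q)=0$ for $2\leq i\leq 2g-1$.
\end{prop}

Proof. The last claim follows from (\ref{jac.lem}.2) and the Gysin sequence. The group $\pi_1(P_U)$ is a central extension of $\pi_1(\cJ_U)\cong\Z$, hence it is abelian. The kernel is generated by the loop in the fiber. A principal polarization has degree $1$ on some real 2-dimensional subtorus of $J_s$, so this loop is a commutator, and hence trivial. Finally, $\iota$ acts by $-1$ on $\pi_1(J_s)$. \qed
\medskip

The rest of this section is needed only for Theorem \ref{main.1}. The lifts of $\iota$ and of the identity to the universal cover of $P_U$ form an infinite dihedral group. It has two conjugacy classes of involutions. A fixed point of $\iota$ determines one of them, namely the class of the lifts that fix one of its preimages.

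\begin{lem}\label{arcs.lem}
There are holomorphic arcs $a_0,a_1:(\C,0)\to(Y_g,p_0)$ such that, for $s\neq 0$,
\begin{enumerate}
\item the points $a_0(s), a_1(s)$ lie in $P_U$ and are fixed by $\iota$,
\item at both points the $(-1)$-eigenspace of $d\iota$ has dimension $g$, and
\item the two points determine different conjugacy classes.
\end{enumerate}
\end{lem}

Proof. Let $w_1,\dots,w_{2g+2}$ be the Weierstrass points of the curve $\bigl(z^2=p_s(x)\bigr)$. They depend algebraically on $s$. For a set $I$ of $g+1$ indices, the line bundle
$$
\eta_I:=\cO\bigl(\textstyle{\sum_{i\in I}}w_i-2\infty\bigr)\in J_s
$$
is $\iota$-invariant and has no sections. Moreover, the differences $w_i-w_j$ generate the 2-torsion of the Jacobian. See \cite[Chap.~IIIa]{Mum} for both facts.

Taking a fixed point as the origin, write $J_s=\C^g/\Omega$ with $\iota=-1$. The lift of $\iota$ that fixes $\omega/2$, for $\omega\in\Omega$, is $u\mapsto\omega-u$. Thus two fixed points give different conjugacy classes iff their difference is not in the kernel of
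$$
\tfrac12\Omega/\Omega\cong\Omega/2\Omega\to\pi_1(\cJ_U)\otimes\Z/2\cong\Z/2.
$$
This map is onto by (\ref{jac.lem}.1), so some $w_i-w_j$ is not in its kernel. Choose $I_0$ containing $i$ but not $j$, and let $I_1$ be obtained from it by exchanging $i$ for $j$.

Since $f$ is proper, $s\mapsto\eta_{I_0}$ and $s\mapsto\eta_{I_1}$ extend to arcs in $\cJ$ defined at $s=0$. Along each arc choose a section of $\cO(-\Theta)$ that vanishes only at $s=0$. These sections define $a_0$ and $a_1$. For $s\neq 0$ the points $\eta_I$ are not on $\Theta$, so $\iota$ acts trivially on the fibers of $P$ over them. This gives (1) and (2). By Proposition \ref{cone.prop} the universal cover of $P_U$ is pulled back from $\cJ_U$, which gives (3). \qed

\section{Finite quotients of products}\label{sec.quot}

We make a finite group action free in high codimension by adding a large representation, as in the Godeaux--Serre construction \cite{Ser}.

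\begin{say}[Set-up]\label{quot.say}
Fix $n\geq 3$ and $g\geq n$. The group $O(k,\Z)$ acts on $Y_g^k$ by permuting the factors and by applying $\iota$ to them. Let $G$ be a finite group with a homomorphism to $O(k,\Z)$. Let $V$ be a representation of $G$ that contains $n$ copies of the regular representation, and set
$$
\tilde Y:=Y_g^k\times V,
$$
with base point $(p_0,\dots,p_0,0)$. The complement of $P^k\times V$ has codimension $\geq n$, and so does the set of points with nontrivial stabilizer. Let $\tilde B\subset\tilde Y$ be any $G$-invariant analytic germ of codimension $\geq n$ that contains both. Then
$$
(Y,B):=(\tilde Y/G,\tilde B/G)
$$
is a pair.
\end{say}

\begin{prop}\label{quot.prop}
The pair constructed in (\ref{quot.say}) satisfies
$$
\pi_1\bigl(L(Y,B)\bigr)\cong\Z^k\rtimes G\quad\mbox{and}\quad
H^i\bigl(L(Y,B),\Q\bigr)\cong\bigl(\textstyle{\bigwedge^i}\Q^k\bigr)^G\ \mbox{ for } i\leq 2n-2.
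$$
\end{prop}

Proof. The link $L(\tilde Y,\tilde B)$ has the same fundamental group as $P_U^k$, and the same cohomology in degrees $\leq 2n-2$. By Proposition \ref{cone.prop} these are $\Z^k$ and $\bigwedge^*\Q^k$, with the standard action of $O(k,\Z)$. The group $G$ acts freely on $L(\tilde Y,\tilde B)$ with quotient $L(Y,B)$, and this gives the cohomology.

The fundamental group of the quotient is the group of lifts of elements of $G$ to the universal cover of $P_U^k\times V$. The lifts that fix a chosen point over $\bigl(a_0(s),\dots,a_0(s),0\bigr)$ split the extension. \qed

\begin{say}[Proof of Theorem \ref{main.3}]
Apply Lemma \ref{cut.lem} to the pair of Proposition \ref{quot.prop}.

It remains to compute the invariants for $G=SO(k,\Z)$. The monomials in the standard basis of $\Q^k$ are eigenvectors for the diagonal matrices. A monomial of degree $0<i<k$ is sent to its negative by a diagonal matrix with two entries $-1$. So the invariants are $\bigwedge^0\Q^k\oplus\bigwedge^k\Q^k$. \qed
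\end{say}

\section{Joining singularities along a curve}\label{sec.glue}

As in \cite{KK, Kol}, we construct a singularity by building a neighborhood of its exceptional set first. Our exceptional set is a curve. The neighborhood is allowed to have arbitrary singularities at finitely many points of the curve, and quotient singularities along the rest of it.

\begin{defn}[Blocks]\label{block.defn}
Fix a finite group $H$ and a representation $N$ of $H$. Let $N^0\subset N$ be the set of nonzero vectors with trivial stabilizer, and assume that $N\setminus N^0$ has codimension $c\geq 2$. Then $F:=N^0/H$ has fundamental group $H$, and $H^i(F,\Q)=0$ for $1\leq i\leq 2c-2$. Our local model is the triple
$$
\bigl(\C\times N/H,\ \C\times(N\setminus N^0)/H,\ \C\times\{0\}\bigr).
\eqno{(\ref{block.defn}.1)}
$$

A {\it block} is a pair $(Y,B)$ together with a reduced curve germ $y\in C\subset B$ such that the following hold. First, near every point of $C\setminus\{y\}$ the triple $(Y,B,C)$ is isomorphic to (\ref{block.defn}.1). Second, for each branch of $C$, with normalizing parameter $t$, we are given a {\it chart}. By this we mean an isomorphism with (\ref{block.defn}.1) that is defined near a circle $(|t|=r)\subset C$ and restricts to $t$ on $C$. Here $r$ is small enough that the disc $(|t|\leq r)$ lies in a conical neighborhood of $y$.

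Each chart gives a map $S^1\times F\to L(Y,B)$, up to homotopy. The image of $S^1\times\{\mbox{point}\}$ is called the {\it longitude} of the branch.
\end{defn}

\begin{lem}\label{chart.lem}
Let a finite group $G\supset H$ act on a germ $(\tilde y\in\tilde Y)$. Let $\tilde C\subset\tilde Y$ be an irreducible curve germ such that $\tilde Y$ is smooth along $\tilde C\setminus\{\tilde y\}$. Assume that $H$ is the stabilizer of $\tilde C$ and of each point of $\tilde C\setminus\{\tilde y\}$, and that the normal representation is $N$. Then the image of $\tilde C$ in $\tilde Y/G$ has charts along arbitrarily small circles, whose longitudes lift to closed loops in $\tilde Y$.
\end{lem}

It is understood that, near $C\setminus\{y\}$, the set $B$ is the image of the union of $\tilde C$ and the set of points with nontrivial stabilizer.
\medskip

Proof. The ideal of $\tilde C$ is generated by a finite dimensional $H$-invariant space of functions. Choose a subrepresentation that maps isomorphically to the conormal space at one point of $\tilde C\setminus\{\tilde y\}$. It then does so outside a countable set, and it defines an equivariant map $w:\tilde Y\to N$. The parameter $t$ is the restriction to $\tilde C$ of a quotient of two holomorphic functions, which we can average over $H$. For all but countably many small $r$, the map $(t,w)$ is then an $H$-equivariant open embedding of a neighborhood of the circle $(|t|=r)$. A small such neighborhood is disjoint from its translates by $G\setminus H$, so $(t,w)$ descends to a chart. \qed

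\begin{say}[Two auxiliary blocks]\label{aux.say}
Assume that $N^H\neq 0$. The {\it node block} is $(\C\oplus N)/H$, where $C$ is the union of two $H$-fixed lines and the charts are given by linear splittings. The {\it twisting block} of order $m$ is the model (\ref{block.defn}.1) itself, with the chart
$$
(t,w)\mapsto(t,t^mw).
$$
In both cases $Y\setminus B$ is a free $H$-quotient of the complement of a subset of codimension $\geq c$ in a vector space. So the link has fundamental group $H$ and no rational cohomology in degrees $1,\dots,2c-2$. The longitudes are null-homotopic, and each chart identifies $\pi_1(F)$ with the fundamental group of the link.
\end{say}

\begin{say}[Gluing]\label{glue.say}
Let $Z_0$ be a connected, compact, nodal curve with rational components, and suppose that we are given finitely many blocks whose curves are irreducible. Assign these blocks to distinct smooth points of $Z_0$. Assign a node block to each node, and a twisting block of order $m$ to one further point on each component. Let $(Y_j,B_j,C_j)$ be the list of all these blocks.

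Remove from $Z_0$ a small open disc on each branch through each of the chosen points. What remains is a union $Z^0$ of spheres with holes. Using the charts, glue neighborhoods of the discs $(|t|\leq r)\subset C_j$ in the $Y_j$ to $Z^0\times N/H$.

The result is the germ of a normal complex space $W$ along a compact curve $Z$ that is homeomorphic to $Z_0$. The sets $B_j$ and $Z^0\times(N\setminus N^0)/H$ glue to an analytic subset $Z\subset B_W\subset W$, and $W\setminus B_W$ is smooth.
\end{say}

\begin{prop}\label{glue.prop}
For $m\gg 1$ the curve $Z\subset W$ can be contracted to a point. The resulting pair $(Y,B)$, where $B$ is the image of $B_W$, has the following properties.
\begin{enumerate}
\item Up to homotopy, $L(Y,B)$ is obtained by attaching the links $L(Y_j,B_j)$ to $Z^0\times F$ along the copies of $S^1\times F$.
\item If $b_1\bigl(L(Y_j,B_j)\bigr)=0$ for every $j$, then
$$
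b_i\bigl(L(Y,B)\bigr)=b_i(Z_0)+\textstyle{\sum_j}b_i\bigl(L(Y_j,B_j)\bigr)\quad\mbox{for } 1\leq i\leq 2c-2.
$$
\end{enumerate}
\end{prop}

Proof. We use Grauert's criterion \cite[\S 3, Satz 8]{Gra}. Let $Z$ be a connected, compact analytic subset of positive dimension in a complex space, with ideal sheaf $I$. Then $Z$ can be contracted to a point if the zero section of the linear space $\Spec_Z\Sym(I/I^2)$ can be.

Write $\cF_m$ for the sheaf $I/I^2$ obtained with twisting order $m$. The curve $Z$ does not depend on $m$. Let $D$ be the sum of the centers of the twisting blocks; it is an ample divisor on $Z$.

Near a point of $D$, the sheaf $\cF_m$ is freely generated by a minimal set of homogeneous generators $q(w)$ of $\C[N]^H$. In the coordinate $w'=t^mw$ of $Z^0\times N/H$ these generators are $t^{-m\deg q}q(w')$. Since $\deg q\geq 1$, we get an inclusion
$$
\cF_0(mD)\subset\cF_m
$$
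whose cokernel is supported on $D$.

Take $m$ so large that $\cF_0((m-1)D)$ is globally generated and $\cF_0((m-2)D)$ has no $H^1$. The first condition shows that $\cF_m(-D)$ is generated by global sections away from $D$. The second implies that $H^1\bigl(Z,\cF_m(-2D)\bigr)=0$, so $\cF_m(-D)$ is generated at the points of $D$ as well. Thus $\cF_m$ is a quotient of a sum of copies of $\cO_Z(D)$, and $\Spec_Z\Sym\cF_m$ is a closed subspace of a sum of negative line bundles. Its zero section is therefore contractible, and so is $Z$.

Next, $L(Y,B)$ is homotopy equivalent to $T\setminus B_W$, where $T$ is a regular neighborhood of $Z$. Away from the centers $y_j$ of the blocks, $(W,B_W)$ is locally a product along $Z$. So we can take $T$ to be the union of conical neighborhoods of the $y_j$ and of a tube around the rest of $Z$. This gives (1).

For (2), let $\cH^q$ be the restriction to $Z$ of the $q$th direct image of $\Q$ under $W\setminus B_W\to W$. There is a spectral sequence
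$$
H^p(Z,\cH^q)\Rightarrow H^{p+q}\bigl(L(Y,B),\Q\bigr).
$$
Here $\cH^0=\Q_Z$. For $1\leq q\leq 2c-2$ the sheaf $\cH^q$ is supported at the points $y_j$, with stalks $H^q\bigl(L(Y_j,B_j),\Q\bigr)$. The only differential that could affect total degrees $\leq 2c-2$ is $H^0(Z,\cH^1)\to H^2(Z,\Q)$, and $\cH^1=0$ by assumption. \qed

\section{Prescribing the Betti numbers}\label{sec.proofs}

In both proofs $Z_0$ is a chain of $b_2\geq 1$ copies of $\mathbb P^1$ in which $b_1$ further pairs of points are identified. Its Betti numbers are $b_1$ and $b_2$, and its fundamental group is free.

\begin{say}[Proof of Theorem \ref{main.2}]
Take $H=\{1\}$ and $N=\C^{n-1}$. Then $2c-2=2n-4\geq n-1$.

A normal, isolated singularity $X$ of dimension $n$, together with any irreducible curve germ $C\subset X$, gives a block $(X,C,C)$ by Lemma \ref{chart.lem}. The link of this block is the complement of a circle in the link of $X$. The two links thus have the same cohomology in degrees $\leq 2n-4$.

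For $3\leq k\leq n-2$, Theorem \ref{main.3} gives a singularity $X_k$ whose link has the rational cohomology of $S^k$ in degrees $\leq n-2$. Let $e_k$ be its Betti number in degree $n-1$, and let $c_n$ be an upper bound for the $e_k$.

For $n\geq 4$ we also need a singularity $X_{n-1}$ whose link has $b_1=\dots=b_{n-2}=0$ and $b_{n-1}=1$. The link of an isolated hypersurface singularity of dimension $n$ is $(n-2)$-connected, and its $b_{n-1}$ is the dimension of the fixed space of the monodromy \cite{Mil}. If $n$ is odd, take the ordinary double point. If $n$ is even, take
$$
\bigl(z_1z_2z_3+z_1^4+z_2^4+z_3^4+z_4^2+\cdots+z_{n+1}^2=0\bigr).
$$
Indeed, the surface singularity given by the first four terms is resolved by a triangle of rational curves, so its link has $b_1=1$. Adding an even number of squares does not change the monodromy \cite{ST}.

Now apply Proposition \ref{glue.prop} to $b_k$ copies of $X_k$ for each $3\leq k\leq n-2$ and, if $n\geq 4$, to $b_{n-1}-\sum_k e_kb_k$ copies of $X_{n-1}$. In this case $B_W=Z$, so the contraction is an isolated singularity. By (\ref{glue.prop}.2) its link has the required Betti numbers. \qed
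\end{say}

For Theorem \ref{main.1} we glue in a large dimension, using a nontrivial group $H$, and cut down to dimension $n$ at the end. We arrange that $H$ normally generates the fundamental group of every block, and we add one more block that forces $H$ to die.

\begin{say}[The groups]\label{groups.say}
For $k\geq 3$ set $G_k:=SO(k,\Z)$, and let $H_k\subset G_k$ be the subgroup that preserves the first coordinate axis. It contains the quarter turn $\rho_k$ in the plane of the second and third coordinates.

The conjugates of $\rho_k$ generate $G_k$. Indeed, they include a quarter turn in every coordinate plane. These quarter turns map onto generators of the symmetric group, and their squares generate the diagonal matrices of determinant 1.

Set
$$
G:=G_3\times\cdots\times G_n\quad\mbox{and}\quad H:=H_3\times\cdots\times H_n.
$$
Choose a finite simple group $\Gamma$, for instance an alternating group, that contains $H\times\langle\gamma\rangle$ where $\gamma$ has order 2. Let $M$ be a sufficiently large multiple of $|G|\cdot|\Gamma|$. Define $N$ by requiring that $\C\oplus N$ be the $M$-dimensional multiple of the regular representation of $H$. Then $N^H\neq 0$ and $c\geq M/2\geq n$.
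\end{say}

\begin{lem}\label{sphere.block.lem}
For every $3\leq k\leq n-2$ there is a block $(Y,B,C)$, with $C$ irreducible and $B$ of codimension $\geq n$, such that
\begin{enumerate}
\item $L(Y,B)$ has the rational cohomology of $S^k$ in degrees $\leq 2n-2$,
\item the longitude is null-homotopic, and
\item the image of $H=\pi_1(F)$ normally generates $\pi_1\bigl(L(Y,B)\bigr)$.
\end{enumerate}
\end{lem}

Proof. Let $G$ act on $Y_g^k$ through its factor $G_k$, as in (\ref{quot.say}). Let $R$ be the representation of $G$ on the tangent space of $P^k$ at $\bigl(a_0(s),\dots,a_0(s)\bigr)$. Choose $V$ such that $R\oplus V$ is the $M$-dimensional multiple of the regular representation of $G$. For large $M$ it contains $n$ copies of the regular representation. In one of them take the vector $v:=\sum_{h\in H}h$, and let $\tilde C\subset Y_g^k\times V$ be the curve
$$
t\mapsto\bigl(a_1(t),a_0(t),\dots,a_0(t),tv\bigr).
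$$
It is fixed pointwise by $H$, and no other element of $G$ preserves the line $\C v$. By (\ref{arcs.lem}.2), the tangent space of $P^k\times V$ at a point of $\tilde C$ with $t\neq 0$ is isomorphic to $R\oplus V$ as a representation of $H$. So the normal representation is $N$, and Lemma \ref{chart.lem} applies. Let $\tilde B$ be the union of the complement of $P^k\times V$, the set of points with nontrivial stabilizer and the $G$-translates of $\tilde C$. We get a block, and (1) holds by Proposition \ref{quot.prop}.

The fundamental group of the link is $\Z^k\rtimes G$. The longitude lifts to a closed loop, so it lies in $\Z^k$. It commutes with the image of $H$. Since $H_k$ fixes no nonzero vector, (2) follows.

The image of $H$ consists of the lifts that fix a point over $\tilde C$. Identify the infinite dihedral group of Lemma \ref{arcs.lem} with the group of maps $u\mapsto\pm u+l$ of $\R$, where $l\in\Z$. By (\ref{arcs.lem}.3) we can choose preimages of $a_0(s)$ and $a_1(s)$ that are fixed by $u\mapsto -u$ and by $u\mapsto 1-u$, respectively. Then $h\in H$ maps to $(0,h)$ if its $H_k$-component fixes the first basis vector $e_1$, and to $(e_1,h)$ if that component sends $e_1$ to $-e_1$.

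Thus the image contains the elements $(0,\rho_l)$ for $3\leq l\leq n$, so its normal closure contains $G$. The image also contains $\bigl(e_1,\operatorname{diag}(-1,-1,1,\dots,1)\bigr)$. Hence the normal closure contains $e_1$, and with it all of $\Z^k$. \qed

\begin{lem}\label{simple.block.lem}
There is a block $(Y,B,C)$, with $C$ irreducible and $B$ of codimension $\geq n$, such that
\begin{enumerate}
\item $L(Y,B)$ has no rational cohomology in degrees $1,\dots,2n-2$,
\item $\pi_1\bigl(L(Y,B)\bigr)\cong\Gamma$, and the longitude represents $\gamma$.
\end{enumerate}
\end{lem}

Proof. Let $V$ be the $M$-dimensional multiple of the regular representation of $\Gamma$. Set $Y:=V/\Gamma$, and let $B$ be the image of the set of points with nontrivial stabilizer. It has codimension $\geq M/2$. This gives (1) and the fundamental group.

In one copy of the regular representation take $v:=\sum_{h\in H}(h-\gamma h)$. The stabilizer of $v$ is $H$, and the stabilizer of the line $\C v$ is $H\times\langle\gamma\rangle$. Let $C$ be the image of this line. There is an $H$-invariant decomposition
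$$
V=\C v\oplus N_+\oplus N_-,
$$
where $\gamma$ acts on $N_{\pm}$ by $\pm 1$ and $N_+\oplus N_-\cong N$. The map
$$
(sv,w_+,w_-)\mapsto(s^2,w_+,sw_-)
$$
is $H$-equivariant, and for $s\neq 0$ it is the quotient map by $\gamma$. So it defines a chart, with $t=s^2$. The longitude lifts to a path from a point of $V$ to its image under $\gamma$. \qed

\begin{say}[Proof of Theorem \ref{main.1}]
For each $3\leq k\leq n-2$ take $b_k$ copies of the block of Lemma \ref{sphere.block.lem}, and add one copy of the block of Lemma \ref{simple.block.lem}. Proposition \ref{glue.prop} yields a pair $(Y,B)$ of dimension $M$ such that $B$ has codimension $\geq n$. By (\ref{glue.prop}.2),
$$
b_i\bigl(L(Y,B)\bigr)=b_i\quad\mbox{for } 1\leq i\leq n-2.
$$

We compute $\Pi:=\pi_1\bigl(L(Y,B)\bigr)$ by applying van Kampen's theorem to (\ref{glue.prop}.1). Consider the component of $Z^0$ to which the block $V/\Gamma$ is attached. It is a sphere with holes, so the product of its boundary loops is trivial. All the longitudes other than $\gamma$ are null-homotopic in their own blocks. Therefore $\gamma$ maps to 1 in $\Pi$. Since $\Gamma$ is simple, all of $\Gamma$ maps to 1. Hence so does the copy of $H=\pi_1(F)$ that belongs to this component of $Z^0$.

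The node blocks identify the copies of $H$ that belong to adjacent components. Since $Z_0$ is connected, every copy of $H$ maps to 1. By (\ref{aux.say}) and (\ref{sphere.block.lem}.3), the fundamental group of every block now maps to 1. The fundamental group of a component of $Z^0\times F$ is generated by $H$ and the boundary loops, so it also maps to 1.

Thus $\Pi$ is the fundamental group of the graph that records how the pieces are attached. In particular it is free. Lemma \ref{cut.lem}, applied to $(Y,B)$, gives the required singularity. \qed
\end{say}

\section{Questions and problems}\label{sec.open}

When $b_2=0$, we have only the links of Theorem \ref{main.3}. Their cohomology in low degrees is that of the flat orbifolds $(S^1)^k/G$.

\begin{ques}
Which sequences $b_1,0,b_3,\dots,b_{n-2}$ occur for large $n$? For instance, can a link of large dimension have the rational cohomology of $S^3\vee S^3$ in degrees $\leq n-2$?
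\end{ques}

The constant $c_n$ measures the middle cohomology of the general linear sections in Lemma \ref{cut.lem}, over which we have no control.

\begin{ques}
For which $3\leq k\leq n-2$ is there a link with the rational cohomology of $S^k\times S^{2n-1-k}$? If there is one for every such $k$, then the proof of Theorem \ref{main.2} works with $c_n=0$.
\end{ques}

Koll\'ar also asks for a description of the algebras $H^*(L,\Q)$ \cite[Sec.~9]{Kol}. Theorem \ref{main.1} suggests a form that the answer could take.

\begin{ques}
Let $T$ be a finite, simply connected complex and $n\geq 4$. Is there an isolated singularity of dimension $n$ whose link has the rational cohomology algebra of $T\vee S^2$ in degrees $\leq n-2$?
\end{ques}

\end{document}
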